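\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Arm}{Arm}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of concentration in\\ quenched Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\eta$ consist of $n$ independent uniform points in the unit square $S$, and give each Voronoi cell of $\eta$ the colour red or blue by a fair coin toss. Write $H_S$ for the event that red cells join the left side of $S$ to the right side. Ahlberg, de la Riva and Griffiths proved that $\P(H_S|\eta)$ differs from $1/2$ by $t$ or more with probability at most $4\exp(-t\,e^{(\log\log n)^2})$. Their proof improves a polynomial bound in about $\log\log n$ successive rounds. We give a short proof that needs no such bootstrap and yields the stronger bound $2\exp(-t\,n^c)$. The idea is to allow solid blue obstacles in the tessellation, and to bound the moment generating function for all obstacles at once. The same proof covers rectangles and the Poisson model.
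\end{abstract}

\section{Introduction}

The 1999 paper in which Benjamini, Kalai and Schramm~\cite{BKS} founded the theory of noise sensitivity also raises a question about percolation in a random environment. How much does a random Voronoi tessellation reveal about crossings, before its cells have been coloured?

To make this precise, let $\eta$ be a set of $n$ independent uniform points in $S:=[-\frac12,\frac12]^2$. The \emph{cell} of $x\in\eta$ is the set of points of $S$ that are at least as close to $x$ as to any other point of $\eta$. Each point of $\eta$, together with its cell, is coloured red or blue, fairly and independently, and $\P_S$ is the joint law of points and colours. For a rectangle $R$, let $H_R$ be the event that some path in $R$ runs from its left side to its right side within the union of the red cells. Duality and symmetry give $\P_S(H_S)=1/2$.

The conjecture in~\cite{BKS} was that the \emph{quenched} probability $\P(H_S|\eta)$ tends to $1/2$ in probability. It was proved by Ahlberg, Griffiths, Morris and Tassion~\cite{AGMT}, who showed that the variance decays polynomially. Ahlberg, de la Riva and Griffiths~\cite[Theorem~1.1]{ARG} went beyond polynomial bounds: for all large $n$ and all $t>0$,
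\begin{equation}\label{eq:ARG}
\P_S\big(|\P(H_S|\eta)-1/2|\ge t\big)\le4\exp\big(-t\,e^{(\log\log n)^2}\big).
\end{equation}
Our purpose is to give a simpler proof of~\eqref{eq:ARG}. The simpler proof also gives a better rate.

\begin{theorem}\label{thm:square}
There are constants $c>0$ and $N$ such that, whenever $n\ge N$ and $t>0$,
$$
\P_S\big(|\P(H_S|\eta)-1/2|\ge t\big)\le2\exp(-t\,n^c).
$$
\end{theorem}

This implies~\eqref{eq:ARG}, as $c\log n\ge(\log\log n)^2$ for large $n$. By Borel--Cantelli, it also puts a rate on the almost sure convergence obtained in~\cite{ARG}.

\begin{corollary}
If uniform points are added to $S$ one at a time, then almost surely $|\P(H_S|\eta)-1/2|<n^{-c/2}$ for all but finitely many $n$.
\end{corollary}

\subsection{Influences and revealment}

Let $\omega$ be uniform in $\{-1,1\}^m$ and let $A$ be an increasing event. The \emph{influence} of bit $j$ is
$$
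\Inf_j(A):=\P(A\,|\,\omega_j=1)-\P(A\,|\,\omega_j=-1).
$$
Consider an algorithm that queries bits one at a time, choosing each in the light of the earlier answers, and stops only once it knows whether $A$ occurs. Then, for every set $J$ of bits,
\begin{equation}\label{eq:reveal}
\sum_{j\in J}\Inf_j(A)^2\le\max_{j\in J}\P(j\text{ is queried}).
\end{equation}
When $J$ consists of all the bits, this follows from the revealment theorem of Schramm and Steif~\cite{SS}. The form above is taken from~\cite{ARG}, and its short proof is included in the appendix. Given $\eta$, the colours are uniform bits (with red as $1$), and we write $\Inf_x(A|\eta)$ for the influence of the colour of $x\in\eta$.

\subsection{Outline of the argument}

Let $R(\rho,n)$ be the axis-parallel rectangle centred at the origin with width $\sqrt{\rho n}$ and height $\sqrt{n/\rho}$, and put $R(\rho):=R(\rho,1)$. Define $\P_{R(\rho)}$ like $\P_S$, with the $n$ points placed in $R(\rho)$. Theorem~\ref{thm:square} is the case $\rho=1$, $R'=S$ of the next result, which strengthens~\cite[Theorem~1.3]{ARG}.

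\begin{theorem}\label{thm:rect}
There is an absolute constant $c>0$ with the following property. Let $\theta\in(0,1]$ and $\rho\in[\theta,1/\theta]$, and let $R'\subseteq R(\rho)$ be an axis-parallel rectangle of area at least $\theta$. Then, for $n\ge N(\theta)$ and $t>0$,
$$
\P_{R(\rho)}\big(|\P(H_{R'}|\eta)-\P_{R(\rho)}(H_{R'})|\ge t\big)\le2\exp(-t\,n^c).
$$
\end{theorem}

Write $Z$ for the quenched crossing probability. It was discovered in~\cite{AGMT} that the variance of $Z$ is controlled by the squared influences of the colours. In~\cite{ARG} this is combined with a method of Aida and Stroock~\cite{AS}, in which one bounds the variance of $e^{\pm\lambda Z/2}$. We use the same two ideas. They lead, roughly, to the quantity
$$
\lambda^2\,\E\Big[e^{-\lambda Z}\sum_x\Inf_x(H_{R'}|\eta)^2\Big].
$$
The sum is usually small, but the weight $e^{-\lambda Z}$ might favour those rare tessellations for which it is not. In~\cite{ARG} the weight is given its worst possible value on these tessellations, so $\lambda$ can only be of the order of the logarithm of their inverse probability. The resulting concentration shows that they are rarer than was first known, and the argument is run again.

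We instead separate the weight from the sum. Cover the rectangle by a small power of $n$ squares. The squared influences within one square are bounded by a random variable that depends only on the points in a square $Q$ twice as wide. Now replace $Q$ by a solid blue \emph{obstacle}. This lowers $Z$, so it raises the weight, and the new weight does not depend on the points in $Q$. The expectation therefore factorizes. The price depends only on the change in the \emph{mean} of $Z$, which is polynomially small. We are left with the moment generating function for a model with one more obstacle, and taking the supremum over all obstacles closes the inequality. This device is the new ingredient of the proof.

The only external input specific to Voronoi percolation is the weak quenched box-crossing estimate of~\cite{AGMT}, which is also the starting point of~\cite{ARG}. We use it once, to prove a polynomial one-arm bound. There is no induction on the quality of the bound, and hence no constants to track and optimize. Nor do we need the comparison lemmas of~\cite{ARG}, box-crossing estimates for a fixed number of points, or stability under a change in that number.

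\subsection{Poisson Voronoi percolation}

Let $\P^*$ be the law of the model in which $\eta$ is a unit rate Poisson process in the whole plane. Fair colouring is critical for this model, by a theorem of Bollob\'as and Riordan~\cite{BR}, and Tassion~\cite{Tas} proved the box-crossing property for it. Vanneuville~\cite{Van} has sharpened the variance bound of~\cite{AGMT} and extended it to arm events, and a recent preprint~\cite{OAI} presents a proof of Cardy's formula for the annealed crossing probabilities. Neither of the last two works is used here. The following strengthens~\cite[Theorem~1.4]{ARG}.

\begin{theorem}\label{thm:poisson}
There is an absolute constant $c>0$ such that, for $\theta\in(0,1]$, $\rho\in[\theta,1/\theta]$, $n\ge N(\theta)$ and $t>0$,
$$
\P^*\big(|\P(H_{R(\rho,n)}|\eta)-\P^*(H_{R(\rho,n)})|\ge t\big)\le2\exp(-t\,n^c).
$$
\end{theorem}

\subsection{Outline of the paper}

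Section~\ref{s:arm} contains the one-arm bound. Obstacles are introduced in Section~\ref{s:obstacles}, and the main estimate is proved in Section~\ref{s:mgf}. All three sections concern a Poisson process in a rectangle. Section~\ref{s:rate} transfers the result to the two models above.

\section{Crossing probabilities and the one-arm event}\label{s:arm}

The following notation is in force until the end of Section~\ref{s:mgf}. Fix $\theta\in(0,1]$, let $R=R(\rho,n)$ with $\rho\in[\theta,1/\theta]$, and let $R'\subseteq R$ be an axis-parallel rectangle of area at least $\theta n$. All sides of $R$ and $R'$ have length at least $2L$, where
$$
L:=\tfrac12\theta^{3/2}\sqrt n.
$$
Let $\eta$ be a unit rate Poisson process in $R$, coloured fairly, and let $\P$ and $\E$ refer to this model. We assume throughout that $n$ is large. How large, and the constants in $O(\cdot)$, depend only on $\theta$. We write $B(u,r):=u+[-r,r]^2$.

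Cells are closed sets. Almost surely they are in general position, so a blue crossing of a given rectangle can be chosen to avoid the red cells. Likewise, if $\eta\ne\emptyset$, the rectangle has either a red horizontal crossing or a blue vertical one, but not both.

Put $\ell:=n^{1/5}$, and let $D$ be the event that every point of $R$ is at distance less than $\ell$ from $\eta$. We can divide $R$ into at most $n$ rectangles with sides between $\ell/3$ and $2\ell/3$, and $D$ holds if none of them is empty. Hence
\begin{equation}\label{eq:dense}
\P(D^c)\le ne^{-\ell^2/9}\le e^{-n^{1/3}}.
\end{equation}

Here is the result that we take from~\cite{AGMT}.

\begin{theorem}[{\cite[Theorems~3.1 and~3.6]{AGMT}}]\label{thm:rsw}
For each $\eps>0$ there is $\delta\in(0,1)$ such that the following holds for all $r\ge1$. Let $\xi$ be a unit rate Poisson process in $\R^2$ or in the half-plane $[0,\infty)\times\R$, and colour its Voronoi tessellation fairly. With probability at least $1-\eps$, the conditional probability given $\xi$ of a blue horizontal crossing of $[0,6r]\times[0,r]$ is at least $\delta$.
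\end{theorem}

For $u\in R$, let $\Arm_u(a,b)$ be the event that a red path in $R$ joins $B(u,a)$ to a point $z$ with $\|z-u\|_\infty\ge b$. We bound its probability by the usual argument with independent annuli, as in~\cite{AGMT}.

\begin{lemma}\label{l:arm}
There is an absolute constant $K\ge10$ with the following property. For $u\in R$ and $n^{1/4}\le a\le b\le L$ there is a random variable $A_u(a,b)$, determined by $\eta\cap B(u,b)$, such that
$$
\P\big(\Arm_u(a,b)\,\big|\,\eta\big)\le A_u(a,b)\qquad\text{and}\qquad\E\big[A_u(a,b)^K\big]=O\big((a/b)^{12}\big).
$$
\end{lemma}

\begin{proof}
Let $W$ be the set of $z\in R$ for which some blue point is at distance less than $\ell$ from $z$ and is strictly closer to $z$ than every red point. Whether $z\in W$ depends only on the coloured points within distance $\ell$ of $z$. The set $W$ avoids the red cells, and on $D$ it is exactly their complement in $R$.

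Consider the scales $r=a,5a,25a,\dots$ with $5r\le b$. Discard $r$ if the distance from $u$ to some side of $R$ lies in $[r,5r)$. Each side rules out at most one scale, so at least $\log_5(b/a)-5$ scales remain.

For a remaining scale $r$, the annulus between $B(u,2r)$ and $B(u,3r)$ is a union of four $6r\times r$ strips. Let $O_r$ be the event that, for each such strip $T$ that meets $R$, a path in $W$ crosses $T\cap R$ lengthwise. These paths, together with $\R^2\setminus R$, contain a circuit around $B(u,r)$, so $O_r$ excludes $\Arm_u(a,b)$. Also, $O_r$ depends only on the coloured points in $\{z:r<\|z-u\|_\infty<5r\}$, and these regions are disjoint. It follows that the variables $p_r:=1-\P(O_r|\eta)$ are independent, and that
$$
\P\big(\Arm_u(a,b)\,\big|\,\eta\big)\le\prod_rp_r=:A_u(a,b).
$$
It remains to choose $K$ so that $\E[p_r^K]\le5^{-12}$.

Take $\eps=5^{-14}$ and the corresponding $\delta$ from Theorem~\ref{thm:rsw}. Let $T$ be a strip that meets $R$. Every side of $R$ is at distance less than $r$ or at least $5r$ from $u$, and two opposite sides cannot both be of the first kind. So the $\ell$-neighbourhood of $T$ either lies in $R$, or meets just one side of $R$, which then cuts across $T$ at a right angle. Extend $\eta$ to a Poisson process $\xi$ in the plane in the first case, and in the half-plane bounded by that side in the second. On $D$, the tessellations of $\eta$ and $\xi$ agree on $T\cap R$. By Theorem~\ref{thm:rsw}, with probability at least $1-\eps-\P(D^c)$, the conditional probability given $\eta$ that $W$ crosses $T\cap R$ lengthwise is at least $\delta$.

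Given $\eta$, these crossing events are increasing in the set of blue points. Harris' inequality and~\eqref{eq:dense} now show that $p_r\le1-\delta^4$ with probability at least $1-5\eps$. Thus $\E[p_r^K]\le5^{-13}+(1-\delta^4)^K$, which is at most $5^{-12}$ for a large enough absolute constant $K$.
\end{proof}

\section{Bound on influences in the presence of obstacles}\label{s:obstacles}

An \emph{obstacle} is a finite, possibly empty, union $\Gamma$ of closed squares. We treat every point of $\Gamma$ as a blue point. That is, for $x\in\eta\setminus\Gamma$ we define the \emph{$\Gamma$-cell}
$$
V_\Gamma(x):=\big\{z\in R:\ |z-x|\le|z-y|\text{ for all }y\in\eta\cup\Gamma\big\},
$$
a compact convex set containing $x$. Let $H_\Gamma$ be the event that $R'$ has a horizontal crossing within the union of the red $\Gamma$-cells, and put
$$
Z_\Gamma=Z_\Gamma(\eta):=\P(H_\Gamma|\eta).
$$
In particular $Z_\emptyset=\P(H_{R'}|\eta)$. We shall use three properties.
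\begin{enumerate}
\item[(i)] $Z_\Gamma$ depends only on $\eta\setminus\Gamma$.
\item[(ii)] Enlarging $\Gamma$ shrinks or removes cells, and so decreases $H_\Gamma$ and $Z_\Gamma$. In particular, a path in the red $\Gamma$-cells is red in the original tessellation.
\item[(iii)] For $x\in\eta$ we have $|Z_\Gamma(\eta)-Z_\Gamma(\eta\setminus\{x\})|\le\Inf_x(H_\Gamma|\eta)$.
\end{enumerate}
The first two are immediate. The third is an observation from~\cite{AGMT}. The union of the red cells is smallest when $x$ is blue, intermediate when $x$ is absent, and largest when $x$ is red. So $Z_\Gamma(\eta)$ and $Z_\Gamma(\eta\setminus\{x\})$ both lie between the conditional probabilities of $H_\Gamma$ with $x$ blue and with $x$ red, and these differ by $\Inf_x(H_\Gamma|\eta)$.

With $K$ as in Lemma~\ref{l:arm}, set
$$
s:=n^{\frac12-\frac1{8K}},\qquad\lambda_0:=n^{1/K^2},\qquad Q_v:=B(v,2s).
$$
The next proposition says that adding $Q_v$ to an obstacle costs little on average, and that the influences near $v$ can be bounded by looking only inside $Q_v$.

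\begin{proposition}\label{p:local}
For each $v\in R$ there is a random variable $\Delta_v$, determined by $\eta\cap Q_v$ and with $\E[\Delta_v]=O(n^{-1/(2K)})$, such that every obstacle $\Gamma$ satisfies
\begin{align}
\E[Z_\Gamma]-\E[Z_{\Gamma\cup Q_v}]&\le1/\lambda_0,\label{eq:cost}\\
\sum_{x\in\eta\cap B(v,s)}\Inf_x(H_\Gamma|\eta)^2&\le\Delta_v\quad\text{almost surely}.\label{eq:local}
\end{align}
\end{proposition}

\begin{proof}
Let $\sigma$ be a vertical side of $R'$ whose horizontal distance from $v$ is at least $L$.

Suppose that $D$ and $H_\Gamma$ occur but $H_{\Gamma\cup Q_v}$ does not. On $D$, each $\Gamma$-cell lies within distance $\ell$ of its nucleus, so adding $Q_v$ to the obstacle changes nothing outside $B(v,3s)$. A crossing that realizes $H_\Gamma$ must therefore visit $B(v,3s)$. It also reaches $\sigma$, so $\Arm_v(3s,L)$ occurs. By~\eqref{eq:dense}, Lemma~\ref{l:arm} and Jensen's inequality, the left side of~\eqref{eq:cost} is at most
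$$
\P(D^c)+\E[A_v(3s,L)]=O\big((s/L)^{12/K}\big)=O\big(n^{-3/(2K^2)}\big).
$$
This proves~\eqref{eq:cost}.

Next choose a set $U\subseteq B(v,s)\cap R$ of at most $\sqrt n$ points such that the squares $B(u,n^{1/4})$, $u\in U$, cover $B(v,s)\cap R$. Define
$$
\Delta_v:=2\max_{u\in U}A_u(n^{1/4},n^{1/3}).
$$
Since $n^{1/3}\le s$, this is determined by $\eta\cap Q_v$. By Lemma~\ref{l:arm},
$$
\E[\Delta_v]\le2\Big(\sum_{u\in U}\E\big[A_u(n^{1/4},n^{1/3})^K\big]\Big)^{1/K}=O\big((\sqrt n\cdot n^{-1})^{1/K}\big)=O\big(n^{-1/(2K)}\big).
$$

Given $\eta$, explore the red cluster of $\sigma$ as follows. First query the colours of all $\Gamma$-cells that meet $\sigma$. Then, for as long as possible, query a new $\Gamma$-cell that meets, inside $R'$, a $\Gamma$-cell already found to be red. This determines whether $H_\Gamma$ occurs.

Let $x\in\eta\cap B(v,s)$, and take $u\in U$ with $x\in B(u,n^{1/4})$. If $x$ is queried and is red, then a red path in $R$ joins $x$ to $\sigma$. As $L-s\ge n^{1/3}$, the event $\Arm_u(n^{1/4},n^{1/3})$ then occurs. Whether $x$ is queried does not depend on its own colour, so
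$$
\P(x\text{ is queried}\,|\,\eta)=2\,\P(x\text{ is queried and red}\,|\,\eta)\le\Delta_v.
$$
Now~\eqref{eq:local} follows from~\eqref{eq:reveal} with $J=\eta\cap B(v,s)$.
\end{proof}

\section{Bound on deviations from the mean}\label{s:mgf}

We come to the main estimate.

\begin{proposition}\label{p:mgf}
The quenched probability $Z:=\P(H_{R'}|\eta)$ satisfies
$$
\E\big[e^{\lambda_0|Z-\E[Z]|}\big]\le5.
$$
\end{proposition}

We use the Poincar\'e inequality for the Poisson process, followed by the Mecke equation~\cite[Theorems~18.7 and~4.1]{LP}. For bounded measurable $g$, they give
\begin{equation}\label{eq:poincare}
\Var\big(g(\eta)\big)\le\E\int_R\big(g(\eta\cup\{x\})-g(\eta)\big)^2dx=\E\sum_{x\in\eta}\big(g(\eta)-g(\eta\setminus\{x\})\big)^2.
\end{equation}
For $\lambda>0$ define
$$
F_\Gamma(\lambda):=\E\big[e^{\lambda(\E[Z_\Gamma]-Z_\Gamma)}\big]\qquad\text{and}\qquad\Phi(\lambda):=\sup_\Gamma F_\Gamma(\lambda),
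$$
where the supremum is over all obstacles. Note that $1\le\Phi(\lambda)\le e^\lambda$.

\begin{lemma}\label{l:key}
For $0<\lambda\le\lambda_0$,
$$
\Phi(\lambda)\le\Phi(\lambda/2)^2+\frac{\lambda^2}{8\lambda_0^2}\,\Phi(\lambda).
$$
\end{lemma}

\begin{proof}
Cover $R$ by squares $B(v,s)$, where $v$ runs through a set of at most $n/s^2=n^{1/(4K)}$ points of $R$. Fix an obstacle $\Gamma$, and put $g:=e^{\lambda(\E[Z_\Gamma]-Z_\Gamma)/2}$, so that $\Var(g)=F_\Gamma(\lambda)-F_\Gamma(\lambda/2)^2$.

Let $x\in\eta\cap B(v,s)$. By (ii) and (i), both $Z_\Gamma(\eta)$ and $Z_\Gamma(\eta\setminus\{x\})$ are at least $Z_{\Gamma\cup Q_v}(\eta)$. The mean value theorem and (iii) give
$$
\big(g(\eta)-g(\eta\setminus\{x\})\big)^2\le\frac{\lambda^2}4\,e^{\lambda(\E[Z_\Gamma]-Z_{\Gamma\cup Q_v})}\,\Inf_x(H_\Gamma|\eta)^2.
$$
We sum over $x$ and use~\eqref{eq:poincare} and~\eqref{eq:local} to get
$$
F_\Gamma(\lambda)-F_\Gamma(\lambda/2)^2\le\frac{\lambda^2}4\sum_v\E\Big[e^{\lambda(\E[Z_\Gamma]-Z_{\Gamma\cup Q_v})}\,\Delta_v\Big].
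$$
Here $Z_{\Gamma\cup Q_v}$ is determined by $\eta\setminus Q_v$ and $\Delta_v$ by $\eta\cap Q_v$, so the two are independent. The term indexed by $v$ therefore equals
$$
e^{\lambda(\E[Z_\Gamma]-\E[Z_{\Gamma\cup Q_v}])}\,F_{\Gamma\cup Q_v}(\lambda)\,\E[\Delta_v],
$$
which by~\eqref{eq:cost} is at most $e\,\Phi(\lambda)\,\E[\Delta_v]$. Finally, $\sum_v\E[\Delta_v]=O(n^{-1/(4K)})$, while $\lambda_0^2\le n^{1/(5K)}$ because $K\ge10$. So $\frac e4\sum_v\E[\Delta_v]\le1/(8\lambda_0^2)$ for large $n$, and the lemma follows on taking the supremum over $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mgf}]
We finish in the manner of Aida and Stroock~\cite{AS}. Since $(1-y)^{-1}\le e^{2y}$ for $0\le y\le1/2$, Lemma~\ref{l:key} gives $\log\Phi(\lambda)\le2\log\Phi(\lambda/2)+\lambda^2/(4\lambda_0^2)$ for $\lambda\le\lambda_0$. Hence, for every $k\ge1$,
$$
\log\Phi(\lambda_0)\le2^k\log\Phi(2^{-k}\lambda_0)+\frac14\sum_{j=0}^{k-1}2^{-j}.
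$$
For $\lambda\le1$ we have $\Phi(\lambda)\le1+\lambda^2$, because $e^y\le1+y+y^2$ on $[-1,1]$. Letting $k\to\infty$ gives $\Phi(\lambda_0)\le e^{1/2}<2$. The empty obstacle then yields
\begin{equation}\label{eq:lower}
\E\big[e^{\lambda_0(\E[Z]-Z)}\big]\le2.
\end{equation}

For the other tail, let $Z'$ be the quenched probability of a red vertical crossing of $R'$. Rotating the picture by $\pi/2$ shows that~\eqref{eq:lower} holds for $Z'$ too. By duality and colour symmetry, $Z+Z'=1$ almost surely on $\{\eta\ne\emptyset\}$, while $Z=Z'=0$ if $\eta=\emptyset$. Thus $Z-\E[Z]\le\E[Z']-Z'+e^{-n}$, and
$$
\E\big[e^{\lambda_0|Z-\E[Z]|}\big]\le2+2\exp(\lambda_0e^{-n})\le5.\qedhere
$$
\end{proof}

\section{Rate in the binomial and Poisson models}\label{s:rate}

Proposition~\ref{p:mgf} is strong enough to survive a crude change of measure. We prove both remaining theorems with $c:=1/(2K^2)$, so that $\lambda_0=n^{2c}$.

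\begin{lemma}\label{l:centre}
Let $X$ be a bounded random variable with $\E[\exp(n^{2c}|X-m|)]\le n$ for some $m\in\R$. If $n$ exceeds an absolute constant, then $\P(|X-\E[X]|\ge t)\le2\exp(-t\,n^c)$ for all $t>0$.
\end{lemma}

\begin{proof}
By Jensen's inequality $\exp(n^{2c}|\E[X]-m|)\le n$, and so $\E[\exp(n^{2c}|X-\E[X]|)]\le n^2$. A second use of Jensen's inequality gives
$$
\E\big[\exp(n^c|X-\E[X]|)\big]\le(n^2)^{n^{-c}}\le2.
$$
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Scale the two rectangles by $\sqrt n$, so that they are as in Section~\ref{s:arm}. Conditioned on $|\eta|=n$, the Poisson process in $R$ consists of $n$ independent uniform points. This event has probability $e^{-n}n^n/n!\ge1/(e\sqrt n)$. With $m$ the mean of $Z$ under the Poisson law, Proposition~\ref{p:mgf} gives
$$
\E\big[e^{\lambda_0|Z-m|}\,\big|\,|\eta|=n\big]\le5e\sqrt n\le n.
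$$
Now apply Lemma~\ref{l:centre} to $Z$ under the conditional law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
We may assume that $\theta\le1/4$. Take $R:=R(\rho,4n)$ and $R':=R(\rho,n)$, which are as in Section~\ref{s:arm} with $4n$ in place of $n$. Let $X$ be the quenched probability of $H_{R'}$ for the Poisson process in the plane, and $Z$ the one for its restriction to $R$. The distance from $R'$ to the complement of $R$ exceeds $(4n)^{1/5}$. So on the event $D$ the two tessellations agree on $R'$, and $X=Z$. By Proposition~\ref{p:mgf} and~\eqref{eq:dense},
$$
\E\big[\exp(n^{2c}|X-\E[Z]|)\big]\le5+\exp(n^{2c})\,\P(D^c)\le6,
$$
and Lemma~\ref{l:centre} applies to $X$.
\end{proof}

\appendix

\section{The revealment inequality}

We prove~\eqref{eq:reveal} by the argument of~\cite[Appendix~A]{ARG}, which goes back to O'Donnell and Servedio~\cite{OS}. Let $f$ equal $1$ on $A$ and $-1$ off $A$, and write $I_j:=\Inf_j(A)=\E[f\omega_j]$. Let $q_j$ be the indicator that bit $j$ is queried.

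If $q_j=0$, then flipping $\omega_j$ changes neither the run of the algorithm nor $f$. Hence $I_j=\E[f\omega_jq_j]$. For $i\ne j$, the event that both bits are queried, with $i$ first, is preserved by flipping $\omega_j$. The same holds with $i$ and $j$ exchanged, so $\E[\omega_iq_i\,\omega_jq_j]=0$. By the Cauchy--Schwarz inequality,
$$
\sum_{j\in J}I_j^2=\E\Big[f\sum_{j\in J}I_j\omega_jq_j\Big]\le\Big(\sum_{j\in J}I_j^2\,\E[q_j]\Big)^{1/2}\le\Big(\max_{j\in J}\E[q_j]\cdot\sum_{j\in J}I_j^2\Big)^{1/2},
$$
and~\eqref{eq:reveal} follows. \qed

\end{document}
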